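# Relative Entropies of Collinear States and the Maximal Mixing and Entangling Rates of Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropies of collinear quantum states are compared sharply with those of a classical Z-channel. This comparison shows that the largest ancilla-assisted entangling rate of a unit-norm Hamiltonian, one of whose two systems has dimension $d$, is $2\ln d+\kappa+\Theta(1/\ln d)$, with an explicit constant $\kappa\approx0.1792$. The conjectured bound $2\ln d$ fails for every $d\ge2$, and no finite-dimensional system attains the supremum. The maximal mixing rate of a binary ensemble is also determined exactly, for every prior.

## I. Introduction

Stottmeister [1, Theorem 2] has recently proved that a unit-norm Hamiltonian on two systems, the smaller of dimension $d$, generates entanglement at a rate of at most $2\ln d+1$, whatever local ancillas are attached. This is the strongest known form of small incremental entangling, which was conjectured by Kitaev (see [2]), proved in [3], and improved in [4]. It is deduced from the bound $h(p)$, the binary entropy, on the mixing rate of a binary ensemble with prior $p$. The optimal entangling bound is left open in [1], which records the conjecture, attributed there to [3] and [5], that it is $2\ln d$.

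We refute this conjecture and find the optimal bound up to a term that vanishes as $d\to\infty$. We also replace $h(p)$ by the exact maximal mixing rate. The guiding idea is due to Yang and Chen [6], who used it for classical channels with state. They write all relative entropies along a segment as integrals of one monotone function, and find the extremal case by making that function constant.

All spaces are finite-dimensional. Logarithms are natural, and the logarithm of a state is taken on its support. We write $S$ for the von Neumann entropy, $D$ for the relative entropy, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace, and Hilbert–Schmidt norms. Given states $\alpha$ and $\beta$, we put $z(t)=t\alpha+(1-t)\beta$. For the Z-channel pair $\alpha_x=\mathrm{diag}(1,0)$, $\beta_x=\mathrm{diag}(x,1-x)$, this segment is denoted by $z_x(t)$.

Let Alice hold systems $a,A$ and Bob hold $B,b$. Let their pure state $\psi$ evolve under a Hamiltonian $H$ on $AB$, so that $\dot\psi=-iH\psi$. If $\rho$ is Alice's marginal, the *entangling rate* is the time derivative of $S(\rho)$:
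$$\Gamma(\psi,H)=-\operatorname{Tr}\dot\rho\ln\rho=-2\operatorname{Re}\langle\dot\psi,(\ln\rho)\psi\rangle. \tag{1}$$
Let $\Gamma(d)$ be its supremum over all $\psi$, all $\|H\|\le1$, and all $a,A,b$, with $\dim B=d$. Let $\Gamma_=(d)$ be the supremum under the further condition $\dim A=d$.

The *mixing rate* is the time derivative of $S(z(p))$ when $\alpha$ evolves under $H$ and $\beta$ is fixed. By [2], its supremum over $\|H\|\le1$ and over states of all dimensions is
$$\Lambda(p)=\sup_{\alpha,\beta}\big\|[p\alpha,\ln z(p)]\big\|_1. \tag{2}$$

There are three results. Theorem I.1 is the geometric one, Theorem I.2 solves the mixing problem, and Theorem I.3 treats the entangling problem.

**Theorem I.1.** *Let $\alpha\ne\beta$ be states and $0<s<1$. There is an $x\in[0,1)$ such that, for all $0\le t_0\le s\le t_1\le1$,*
$$D(z(t_1)\|z(s))\le D(z_x(t_1)\|z_x(s)),\qquad D(z(t_0)\|z(s))\ge D(z_x(t_0)\|z_x(s)). \tag{3}$$
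*In particular, any two states with midpoint $m=(\alpha+\beta)/2$ satisfy*
$$D(\alpha\|m)-D(\beta\|m)\le\kappa:=\max_{0\le x\le1}\big[-x\ln x-(1-x)\ln(1+x)\big]\approx0.1792. \tag{4}$$
*Equality holds for $(\alpha_x,\beta_x)$ at the maximizer $x=x_*\approx0.2550$.*

**Theorem I.2.** *For $0<p<1$,*
$$\Lambda(p)=\max_{|1-2p|<r<1}\sqrt{(1-r^2)\big(r^2-(1-2p)^2\big)}\;\frac{\operatorname{artanh}r}{r}. \tag{5}$$
*The supremum in (2) is attained by two pure states of a qubit.*

**Theorem I.3.** *Let $d\ge2$.*

*a) We have*
$$\Gamma(d)\le2\ln d+\kappa+\frac{2.7}{\ln d},\qquad \Gamma_=(d)\le2\ln d+\frac{5.1}{\ln d}. \tag{6}$$

*b) As $d\to\infty$,*
$$\Gamma(d)=2\ln d+\kappa+\Theta(1/\ln d),\qquad \Gamma_=(d)=2\ln d+\Theta(1/\ln d). \tag{7}$$

*c) The supremum defining $\Gamma(d)$ is not attained, and*
$$2\ln d<\gamma(d)<\Gamma(d)\le d^2\Lambda(d^{-2}), \tag{8}$$
*where*
$$\gamma(d):=\max_{0<t<1}2\sqrt{t(1-t)}\,\ln\frac{(d^2-1)(1-t)}{t}.$$

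**Remark I.4.** By [7], the supremum of (1) over states and ancillas is the asymptotic entangling capacity of $H$. Thus $\Gamma(d)$ is the supremum of these capacities. Taking $r=1-p$ in (5) gives $d^2\Lambda(d^{-2})\ge2\ln d+\ln2-o(1)$. Since $\kappa<\ln2$, the usual reduction of entangling to mixing cannot prove (6).

For small $d$, the better upper bound is (8). The table compares it with the sharpest bound in [1].

| $d$ | conjectured $2\ln d$ | lower bound $\gamma(d)$ | upper bound $d^2\Lambda(d^{-2})$ | $d^2h(d^{-2})$, from [1] |
|---|---|---|---|---|
| 2 | 1.386 | 2.023 | 2.152 | 2.249 |
| 3 | 2.197 | 2.773 | 3.008 | 3.139 |

Section II proves Theorems I.1 and I.2, and Section III proves Theorem I.3. Section IV discusses what remains open. The supporting propositions are in the appendices.

## II. Proofs of Theorems I.1 and I.2

*Proof of Theorem I.1.* Restrict to the support of $\alpha+\beta$. For $0<t<1$, let
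$$I(t)=-\frac{\mathrm d^2}{\mathrm dt^2}S(z(t)),\qquad g(t)=(1-t)I(t).$$
Relative entropy is the first-order Taylor remainder of $-S$. Hence, for $t'\in[0,1]$,
$$D(z(t')\|z(s))=\int_s^{t'}\frac{t'-t}{1-t}\,g(t)\,\mathrm dt. \tag{9}$$
For commuting states, this is the representation used in [6], together with the fact that $g$ decreases. We use the stronger fact that $1/g(t)-t$ is nonnegative and nondecreasing (Proposition A.1).

For the Z-channel pair,
$$I_x(t)=\frac{1-x}{(1-t)(x+t(1-x))},\qquad\text{so}\qquad \frac1{g_x(t)}-t=\frac{x}{1-x}.$$
Choose $x$ so that this constant equals $1/g(s)-s$. Then $g\le g_x$ on $[s,1)$ and $g\ge g_x$ on $(0,s]$, and (9) gives (3).

Now take $s=1/2$, $t_0=0$, and $t_1=1$. Since
$$D(\alpha_x\|z_x(\tfrac12))=\ln\frac2{1+x},\qquad D(\beta_x\|z_x(\tfrac12))=x\ln\frac{2x}{1+x}+(1-x)\ln2,$$
subtraction gives (4). ∎

*Proof of Theorem I.2.* Put $q=1-p$. Because $[p\alpha,\ln z(p)]=-[q\beta,\ln z(p)]$, we may assume $p\le q$. After restricting to the support of $z(p)$, we may also assume $\beta>0$, by continuity.

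We start as in [1]. Let $P_y$ be the projection onto the positive part of $\alpha-y\beta$. The operator layer cake theorem of Cheng and Liu [8, Theorem B.1] gives, as shown in [1],
$$\ln z(p)-\ln(q\beta)=p\int_0^\infty\frac{P_y}{q+py}\,\mathrm dy.$$
With $j(y)=\|[\beta,P_y]\|_1$, it follows that
$$\big\|[p\alpha,\ln z(p)]\big\|_1\le pq\int_0^\infty\frac{j(y)}{q+py}\,\mathrm dy. \tag{10}$$
Let $u(y)=\operatorname{Tr}\alpha P_y$ and $v(y)=\operatorname{Tr}\beta P_y$. For a state $\omega$ and a projection $P$, Hölder's inequality gives $\|[\omega,P]\|_1\le2\|P\omega^{1/2}\|_2\|\omega^{1/2}(1-P)\|_2$. Since $[\alpha,P_y]=y[\beta,P_y]$, we get
$$j\le2\sqrt{v(1-v)},\qquad yj\le2\sqrt{u(1-u)}. \tag{11}$$

In [1], both right-hand sides are replaced by $1$. We use instead that $u$ and $v$ come from a single monotone function,
$$E(y)=\operatorname{Tr}(\alpha-y\beta)_+=u(y)-yv(y).$$
This function is convex and Lipschitz, with $0\le E\le E(0)=1$. Also $E(y')\ge u(y)-y'v(y)$ for all $y'$, so $-v(y)$ is a subgradient at $y$. Therefore, almost everywhere,
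$$v=-E',\qquad u=E-yE'. \tag{12}$$

Take $k\in(-1,1)$, $R(y)=\sqrt{y^2-2ky+1}$, and the functions $F,G\ge0$ and $Y$ of Proposition B.1. Put $\sigma=\sqrt{1-k^2}$. For $w\in[0,1]$ and real $c_1,c_2$, the Cauchy–Schwarz inequality gives
$$2c_1\sqrt{w(1-w)}\le\sqrt{c_1^2+c_2^2}+c_2(2w-1).$$
Apply this to (11) with $(c_1,c_2)=(\sigma,y-k)$ and $(\sigma y,ky-1)$, respectively. In both cases $c_1^2+c_2^2=R^2$, so
$$\sigma j\le R+(y-k)(2v-1),\qquad \sigma y^2j\le R+(ky-1)(2u-1).$$
Multiply these by $F/R$ and $G/(y^2R)$ and add. Since $F+G=R/(q+py)$, $R'=(y-k)/R$, and $(R/y)'=(ky-1)/(y^2R)$, we obtain
$$\frac{\sigma j}{q+py}\le L_E:=F\big[1+R'(2v-1)\big]+G\big[y^{-2}+(R/y)'(2u-1)\big]. \tag{13}$$

We claim that the integral of $L_E$ does not depend on $E$. Let $E_*=(1-y+R)/2$. For this function, (12) gives $2v_*-1=(k-y)/R$ and $2u_*-1=(1-ky)/R$. Hence
$$L_{E_*}=\frac{(F+G)\sigma^2}{R^2}=\frac{\sigma^2}{R\,(q+py)}.$$
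With $\Delta=E-E_*$, equation (12) and Proposition B.1 give
$$L_E-L_{E_*}=-2FR'\Delta'+2G\,(R/y)'(\Delta-y\Delta')=-2(Y\Delta)'.$$
Here $\Delta$ is bounded and Lipschitz with $\Delta(0)=0$, while $Y$ is bounded and vanishes at infinity. Both boundary terms are therefore zero, which proves the claim. By (10), (13), and Proposition B.2,
$$\big\|[p\alpha,\ln z(p)]\big\|_1\le2pq\sigma\,\frac{\operatorname{artanh}r}{r},\qquad r=\sqrt{p^2+q^2+2pqk}. \tag{14}$$

Conversely, take any $k\in(-1,1)$. Let $\alpha,\beta$ be pure qubit states whose Bloch vectors have inner product $k$. Then $z(p)$ has eigenvalues $(1\pm r)/2$, so $\ln z(p)$ differs from $(2\operatorname{artanh}r/r)\,z(p)$ by a multiple of the identity. Since $\|[\alpha,\beta]\|_1=\sigma$, these states give equality in (14).

Thus $\Lambda(p)$ is the maximum over $k$ of the right-hand side of (14). Finally, $(2pq\sigma)^2=(1-r^2)(r^2-(p-q)^2)$, which gives (5). ∎

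## III. Proof of Theorem I.3

*Proof.* Write $n=d^2-1$ and $\ell=\ln n$. We use two known facts.

- Every state on $B$ and another system $C$ satisfies $\omega_{BC}\le d\,1_B\otimes\omega_C$ [2, Lemma 1].
- If states $\omega,\omega',\omega_0$ satisfy $\omega\le c\,\omega_0$ and $\frac12\|\omega-\omega'\|_1=\varepsilon$, then $D(\omega\|\omega_0)-D(\omega'\|\omega_0)\le\varepsilon\ln c+h(\varepsilon)$ [9, Theorem 1 and Remark 2].

Suppose that two states on $BC$ have the same marginal on $C$ and that $\frac12\|\omega-\omega'\|_1=1-\delta$. Taking $\omega_0=(1_B/d)\otimes\omega_C$ gives
$$S(\omega')-S(\omega)\le2(1-\delta)\ln d+h(\delta). \tag{15}$$
We also use $h(\delta)\le\delta(1-\ln\delta)\le2\sqrt{\delta/\mathrm e}$.

**a)** The rate (1) is linear in $H$, so we may assume $H^2=1$. Put $\phi=-iH\psi$. The states at times $\pm\pi/4$ are then $\psi_\pm=(\psi\pm\phi)/\sqrt2$.

Regard $\psi$ and $\phi$ as matrices $M$ and $N$, with rows indexed by $aA$ and columns by $Bb$. Let $\alpha$ and $\beta$ be Alice's marginals of $\psi_+$ and $\psi_-$, and let $m$ be their midpoint. Then
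$$\rho=MM^*,\qquad \dot\rho=NM^*+MN^*=\alpha-\beta,\qquad m=\tfrac12(MM^*+NN^*).$$
Adding and subtracting $\operatorname{Tr}(\alpha-\beta)\ln m$ in (1) yields
$$\Gamma(\psi,H)=\big[S(\alpha)-S(\beta)\big]+\big[D(\alpha\|m)-D(\beta\|m)\big]+\operatorname{Tr}\dot\rho\,(\ln m-\ln\rho). \tag{16}$$

Bob's marginals $\omega_\pm$ of $\psi_\pm$ have entropies $S(\alpha)$ and $S(\beta)$. They agree on $b$, where $H$ does not act. Define $\delta$ by
$$1-\delta=\tfrac12\|\omega_+-\omega_-\|_1=\tfrac12\|M^*N+N^*M\|_1\le\|M^*N\|_1.$$
The three terms of (16) are bounded by (15), (4), and Proposition C.1, respectively. Hence
$$\Gamma(\psi,H)\le2(1-\delta)\ln d+h(\delta)+\kappa+(2+\sqrt2)\sqrt\delta\le2\ln d+\kappa+4.63\sqrt\delta-2\delta\ln d.$$
Since $c\sqrt\delta-2\delta\ln d\le c^2/(8\ln d)$, the first bound in (6) follows.

Suppose now that $\dim A=d$, and put $\delta'=1-\frac12\|\alpha-\beta\|_1$. The states $\alpha$ and $\beta$ agree on $a$, so (15) bounds $S(\alpha)-S(\beta)$ with $\delta'$ as well as with $\delta$. With equal priors, they can be distinguished with error probability $\delta'/2$. The Holevo bound and Fano's inequality then give
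$$D(\alpha\|m)+D(\beta\|m)\ge2\ln2-2h(\delta'/2).$$
As $D(\alpha\|m)\le\ln2$, the second term of (16) is at most $2h(\delta'/2)$. With $\eta=\max\{\delta,\delta'\}$, we get
$$\Gamma(\psi,H)\le2\ln d+6.35\sqrt\eta-2\eta\ln d,$$
which gives the second bound in (6).

**b)** Only lower bounds are needed. We first construct a state for which the Z-channel pair appears on Alice's side.

Let $a$ be trivial. Let $A$ have an orthonormal basis indexed by the words $w$ over $\{1,\dots,n\}$ of length $|w|\le K+1$, including the empty word. Define $T_j|w\rangle=|jw\rangle$ for $|w|\le K$, and $T_j|w\rangle=0$ otherwise. Choose unitaries $U_0=1,U_1,\dots,U_n$ on $B$ with $\operatorname{Tr}U_i^*U_j=0$ for $i\ne j$. Set
$$V=n^{-1/2}\sum_{j=1}^nT_j\otimes U_j,\qquad W=V(1-VV^*),\qquad H=i(W-W^*).$$
The operator $V^*V$ is the projection onto the words of length at most $K$. So $V$ is a partial isometry, $\|W\|\le1$, and $W^2=0$. Hence $H^2=WW^*+W^*W$ is a sum of two positive contractions with orthogonal ranges, and $\|H\|\le1$.

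Let $b=b_1b_2$, where $b_1$ is a copy of $B$ and $b_2$ is a copy of $A$. Let $\Phi$ be maximally entangled on $Bb_1$. For a probability vector $(\pi_0,\dots,\pi_K)$, put
$$\psi_0=\sum_{|w|\le K}\sqrt{\pi_{|w|}n^{-|w|}}\;|w\rangle_A|w\rangle_{b_2}\otimes\Phi,\qquad\psi_1=V\psi_0.$$
Let $e_k$ be the maximally mixed state on the words of length $k$. Alice's marginals of $\psi_0$ and $\psi_1$ are
$$\beta=\sum_k\pi_ke_k,\qquad\alpha=\sum_k\pi_ke_{k+1},$$
so that $S(\alpha)-S(\beta)=\ell$. The orthogonality of the $U_j$ gives $\langle\psi_0,X\psi_1\rangle=0$ for every operator $X$ on $A$. It also gives $\|V^*\psi_0\|^2=(1-\pi_0)/n$.

Take $\psi=\sqrt{1-t}\,\psi_0+\sqrt t\,\psi_1$, whose marginal on $A$ is $z(t)$. We have
$$W\psi_0=\psi_1-V^2V^*\psi_0,\qquad W\psi_1=0,$$
$$W^*\psi_0=(1-VV^*)V^*\psi_0,\qquad W^*\psi_1=\psi_0-VV^*\psi_0.$$
Thus $\dot\psi=(W-W^*)\psi$ lies within $3\|V^*\psi_0\|$ of $\sqrt{1-t}\,\psi_1-\sqrt t\,\psi_0$. By (1),
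$$\Gamma(\psi,H)\ge2\sqrt{t(1-t)}\,\big[\ell+f(t)\big]-6\sqrt{\frac{1-\pi_0}{n}}\,\Big(\operatorname{Tr}z(t)\ln^2z(t)\Big)^{1/2}, \tag{17}$$
where $f(t)=D(\alpha\|z(t))-D(\beta\|z(t))$.

Now let $\pi_k$ be proportional to $x^k$, with $x=x_*$. The weight $\zeta_k$ of level $k$ under $z(t)$ is at most $x^{k-1}$, and $-\ln z(t)=k\ell-\ln\zeta_k$ on that level. The last term of (17) is therefore $O(\ell/d)$, uniformly in $K$ and $t$.

Level $0$ carries only $\beta$. On levels $1,\dots,K$ we have $\beta=x\alpha$. Level $K+1$ carries only $\alpha$, with weight $\pi_K\to0$. Hence, as $K\to\infty$, $f(t)$ converges to its value $f_x(t)$ for the Z-channel pair.

We have $f_x(1/2)=\kappa$ and $-f_x'=I_x\ge4(1-x)^2>2$. So $f_x(t)\ge\kappa+y$ at $t=(1-y)/2$, for $0<y<1$. Choosing $y=1/(2(\ell+\kappa+1))$ gives
$$\Gamma(d)\ge(1-y^2)(\ell+\kappa+y)-O(\ell/d)\ge\ell+\kappa+\frac1{4(\ell+\kappa+1)}-O(\ell/d).$$
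Since $\ell=2\ln d-O(d^{-2})$, this proves the first part of (7).

For $\Gamma_=(d)$ we use the swap, with the states that Dür et al. [10] used for two qubits. Let $H$ swap $A$ and $B$, and let $\psi_0=\Phi_{aA}\otimes\Phi_{Bb}$, with $\Phi=d^{-1/2}\sum_i|ii\rangle$. Then
$$H\psi_0=d^{-1}\psi_0+\sqrt{1-d^{-2}}\,\psi_1,$$
where $\psi_1$ has $n$ equal Schmidt coefficients and local supports orthogonal to those of $\psi_0$. The span of $\psi_0$ and $\psi_1$ is invariant. A state in it with weight $t$ on $\psi_1$ has entanglement $h(t)+t\ell$. For $\psi=\sqrt{1-t}\,\psi_0-i\sqrt t\,\psi_1$, this weight grows at rate $2\sqrt{1-d^{-2}}\sqrt{t(1-t)}$. Hence $\Gamma_=(d)\ge\sqrt{1-d^{-2}}\,\gamma(d)$.

Taking $t=(1-y)/2$ with $y=1/(\ell+1)<1/2$ in the definition of $\gamma$, we get
$$\gamma(d)\ge(1-y^2)(\ell+2y)\ge\ell+\frac1{\ell+1}. \tag{18}$$
This proves the second part of (7).

**c)** Since $\ell+1<n$, (18) gives $\gamma(d)>\ell+1/n>2\ln d$. Taking $K=0$ in (17) gives $\Gamma(\psi,H)\ge\gamma(d)$ for a finite-dimensional pair $(\psi,H)$.

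The last inequality in (8) is Bravyi's reduction [2]. By the first fact above, $\rho\otimes1_B/d=z(d^{-2})$ for $\alpha=\rho_{aAB}$ and some state $\beta$. By (1), $\Gamma(\psi,H)\le\|[\alpha,\ln z(d^{-2})]\|_1\le d^2\Lambda(d^{-2})$.

It remains to show that no pair attains $\Gamma(d)$, which also gives $\gamma(d)<\Gamma(d)$. Suppose that $(\psi,H)$ does. Absorb $a$ into $A$, restrict $A$ and $b$ to the supports of their marginals, and compress $H$ accordingly. This leaves (1) unchanged. Both parties' marginals now have rank $\dim A$ at all small times $\tau$.

For a vector of squared norm $1+\varepsilon$, the time derivative of $-\operatorname{Tr}\omega\ln\omega$, where $\omega$ is either party's marginal, is at most $(1+\varepsilon)\Gamma(d)$. So no perturbation can gain a term of order $\varepsilon\ln(1/\varepsilon)$. We apply this twice.

First, let $Q(\tau)$ be the support projection of Bob's marginal, and suppose that $Q(0)\ne1$. Add a basis vector $|*\rangle$ to $A$. Extend $H$ by $|*\rangle\langle*|\otimes T$, where $T$ is any Hermitian contraction on $B$. Consider $\psi+\sqrt\varepsilon\,|*\rangle\otimes\xi$, where $\xi$ is a unit vector of $Bb$ outside the range of $Q(0)$. Bob's marginal acquires the rank-one term $\varepsilon\,\mathrm e^{-iT\tau}\xi\xi^*\mathrm e^{iT\tau}$. Proposition C.2 then forces
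$$\langle\xi,X_T\xi\rangle\le0,\qquad X_T=-Q'(0)-i[T,Q(0)].$$
Such vectors $\xi$ are dense in the unit sphere and $\operatorname{Tr}X_T=0$, so $X_T=0$. Comparing with $T=0$ shows that $Q(0)$ commutes with every operator on $B$. Since the marginal on $b$ has full rank, this gives $Q(0)=1$, a contradiction. Therefore $Q(0)=1$, that is, $\dim A=d\dim b$.

Second, let $\mathcal L$ be the span of the support of $\rho_{AB}$ and its image under $H$, and let $\Pi$ be the projection onto $\mathcal L$. Then
$$\dim\mathcal L\le2\dim b<d^2\dim b=\dim AB,$$
so there is a unit vector $\xi_0\in AB$ orthogonal to $\mathcal L$. Add a basis vector $|*\rangle$ to each of $A$ and $b$, and put $\xi_1=|*\rangle_A|0\rangle_B$. The Hamiltonian
$$\tilde H=\Pi H\Pi+i(\xi_1\xi_0^*-\xi_0\xi_1^*)$$
has norm at most $1$ and satisfies $\tilde H\psi=H\psi$. Let it act on $\psi+\sqrt{\varepsilon/2}\,(\xi_0+\xi_1)\otimes|*\rangle_b$. Alice's marginal has the form $\omega(\tau)+\varepsilon\nu(\tau)$, where the support of $\omega(\tau)$ is the original $A$ and $\langle*|\nu(\tau)|*\rangle=\sin^2(\tau+\pi/4)$. By Proposition C.2, the entropy derivative is $\Gamma(d)+\varepsilon\ln(1/\varepsilon)+O(\varepsilon)$. This is impossible for small $\varepsilon$. ∎

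## IV. Conclusion

The maximal mixing rate is now known for every prior (Theorem I.2), and the maximal entangling rate is known up to $O(1/\ln d)$ (Theorem I.3). The coefficient $2$ of the conjectured bound is asymptotically correct, but the bound itself fails for every $d\ge2$. The limiting excess is $\kappa$ when one interacting system is unrestricted, and $0$ when the two have equal dimension.

Two parts of this work have close precedents. The Z-channel was shown to be extremal among classical binary-input channels, for the loss caused by a uniform prior, by Shulman and Feder [11]. The single value $\Lambda(1/2)\approx0.6627$ also follows from the known capacity of product Hamiltonians [12].

We have not found $\Gamma(d)$ exactly for any fixed $d$. In particular, consider the least $c$ such that $\Gamma(d)\le c\ln d$ for all $d\ge2$. For $d\ge3$, the bound of [1] gives $\Gamma(d)/\ln d\le2+1/\ln3<2.911$. Evaluating (8) at $d=2$ therefore shows that $c=\Gamma(2)/\ln2$ and
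$$2.919<c<3.105.$$
Its exact value remains open. Also, the proof of Theorem I.3c enlarges $A$, so it does not decide whether finite ancillas suffice for a fixed Hamiltonian.

## Appendix A. Properties of $g(t)$

**Proposition A.1.** *Let $\alpha\ne\beta$ be states with $\alpha+\beta>0$. Then $1/g(t)-t$ is nonnegative and nondecreasing on $(0,1)$.*

*Proof.* For Hermitian $X$ and $t\in[0,1]$, let
$$\mathcal V_t(X)=\int_0^1\operatorname{Tr}z(t)^\theta Xz(t)^{1-\theta}X\,\mathrm d\theta\ge0.$$
By Lieb's theorem [13], $Z\mapsto\operatorname{Tr}Z^\theta XZ^{1-\theta}X$ is concave on positive semidefinite matrices for $0<\theta<1$. So $\mathcal V_t(X)$ is concave in $t$. Moreover, for real $c$,
$$\mathcal V_t(X-c1)=\mathcal V_t(X)-2c\operatorname{Tr}z(t)X+c^2. \tag{19}$$

For $0<t<1$, work in an eigenbasis of $z(t)$, and let $L_{ij}$ be the logarithmic mean of its $i$th and $j$th eigenvalues. Then
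$$\mathcal V_t(X)=\sum_{i,j}L_{ij}|X_{ij}|^2,\qquad I(t)=\sum_{i,j}\frac{|(\alpha-\beta)_{ij}|^2}{L_{ij}}.$$
By Cauchy–Schwarz, $1/I(t)$ is the minimum of $\mathcal V_t(X)$ subject to $\operatorname{Tr}(\alpha-\beta)X=1$. Every such $X$ differs by a multiple of the identity from one with $\operatorname{Tr}\alpha X=1$ and $\operatorname{Tr}\beta X=0$, for which $\operatorname{Tr}z(t)X=t$. Minimizing (19) over $c$ gives
$$J(t):=\frac1{I(t)}-t(1-t)=\min\big\{\mathcal V_t(X)-t:\ \operatorname{Tr}\alpha X=1,\ \operatorname{Tr}\beta X=0\big\}.$$

For these $X$, (19) also gives $\mathcal V_t(X)\ge t^2$. Thus each function $\mathcal V_t(X)-t$ is concave on $[0,1]$ and nonnegative at both endpoints. It is therefore nonnegative throughout, and its quotient by $1-t$ is nondecreasing. The same holds for the minimum $J$, and $J(t)/(1-t)=1/g(t)-t$. ∎

## Appendix B. Properties of $R$, $F$, and $G$

In this appendix, $0<p\le q=1-p$ and $R(y)=\sqrt{y^2-2ky+1}$.

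**Proposition B.1.** *There is a $k\in(-p/q,1)$ for which the nonnegative functions*
$$F(y)=(p+kq)\int_y^\infty\frac{\mathrm dw}{(q+pw)^2R(w)},\qquad G(y)=(q+kp)\int_0^y\frac{w\,\mathrm dw}{(q+pw)^2R(w)}$$
*satisfy $F+G=R/(q+py)$. The function $Y=FR'+Gy\,(R/y)'$ is then bounded on $(0,\infty)$, tends to $0$ at infinity, and satisfies $Y'=-G\,(R/y)'$.*

*Proof.* The number $F(0)$ is continuous in $k\in[-p/q,1)$. It vanishes at $k=-p/q$, and it tends to infinity as $k\to1$, because $R(w)$ decreases to $|w-1|$. Choose $k$ with $F(0)=1/q$. Then the identity for $F+G$ holds at $y=0$. It holds everywhere because
$$\Big(\frac{R}{q+py}\Big)'=\frac{(q+kp)y-(p+kq)}{(q+py)^2R}=F'+G'.$$

Next,
$$Y=F\,\frac{y-k}{R}+G\,\frac{ky-1}{yR}.$$
Both $F$ and $G$ are bounded, $F$ vanishes at infinity, and $G=O(y^2)$ near $0$. So $Y$ is bounded and vanishes at infinity.

Finally, $y(R/y)'=R'-R/y$ and $R''=(1-k^2)/R^3$. Therefore
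$$Y'+G\,(R/y)'=F'R'+G'\,\frac{ky-1}{yR}+(F+G)R''.$$
Multiplied by $R^2(q+py)^2$, the right-hand side becomes
$$-(p+kq)(y-k)+(q+kp)(ky-1)+(1-k^2)(q+py)=0.\qquad∎$$

**Proposition B.2.** *For $-1<k<1$ and $r=\sqrt{p^2+q^2+2pqk}$,*
$$\int_0^\infty\frac{\mathrm dy}{(q+py)R(y)}=\frac{2\operatorname{artanh}r}{r}.$$

*Proof.* Put $w=y+R(y)$. Then $y=(w^2-1)/(2(w-k))$ and $\mathrm dy/R=\mathrm dw/(w-k)$. The integral becomes
$$\int_1^\infty\frac{2p\,\mathrm dw}{(pw+q)^2-r^2}=\frac{2\operatorname{artanh}r}{r}.\qquad∎$$

## Appendix C. Perturbation Properties of the Entropy

**Proposition C.1.** *Let $\|M\|_2=\|N\|_2=1$ and $\|M^*N\|_1\ge1-\delta$. Put $\rho=MM^*$ and $m=(MM^*+NN^*)/2$. Then*
$$\big|\operatorname{Tr}(NM^*+MN^*)(\ln m-\ln\rho)\big|\le(2+\sqrt2)\sqrt\delta.$$

*Proof.* Choose a unitary $U$ with $\operatorname{Tr}M^*NU=\|M^*N\|_1$. Put $X=NU-M$ and $Z=(NU+M)/2$. Then
$$\|X\|_2^2\le2\delta,\qquad m=ZZ^*+\tfrac14XX^*,\qquad m-\rho=\tfrac12(XZ^*+ZX^*).$$
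In particular, $ZZ^*\le m$ and $\|Z\|_2\le1$.

Let $M_s=(\rho+s)^{-1}M$ and $N_s=(m+s)^{-1}N$ for $s>0$. The matrix $M^*$ annihilates the kernels of $\rho$ and $m$. So the resolvent formula for the logarithm shows that the trace in question equals
$$2\operatorname{Re}\operatorname{Tr}M^*(\ln m-\ln\rho)N=\operatorname{Re}\int_0^\infty\operatorname{Tr}M_s^*(XZ^*+ZX^*)N_s\,\mathrm ds. \tag{20}$$
We have $\int_0^\infty\lambda(\lambda+s)^{-2}\mathrm ds\le1$ for $\lambda\ge0$. Together with $NN^*\le2m$ and $ZZ^*\le m$, this gives
$$\int_0^\infty M_sM_s^*\,\mathrm ds\le1,\qquad\int_0^\infty N_sN_s^*\,\mathrm ds\le2,\qquad\int_0^\infty\|Z^*N_s\|_2^2\,\mathrm ds\le1.$$
Apply Cauchy–Schwarz in (20), pairing $X^*M_s$ with $Z^*N_s$, and $Z^*M_s$ with $X^*N_s$. The two terms are at most $\|X\|_2$ and $\sqrt2\,\|X\|_2$ in modulus. Their sum is at most $(1+\sqrt2)\sqrt{2\delta}$. ∎

**Proposition C.2.** *Let $\omega(\tau)$ and $\nu(\tau)$ be real-analytic families of positive semidefinite matrices. Suppose that $\operatorname{rank}\omega(\tau)=r$ and $\operatorname{rank}(\omega(\tau)+\nu(\tau))\le r+1$ for all small $\tau$. Let $Q(\tau)$ be the support projection of $\omega(\tau)$, let $\mu(\tau)=\operatorname{Tr}(1-Q(\tau))\nu(\tau)$, and suppose that $\mu(0)>0$. Then, with $S(\omega)=-\operatorname{Tr}\omega\ln\omega$, as $\varepsilon\to0^+$,*
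$$\frac{\mathrm d}{\mathrm d\tau}S(\omega+\varepsilon\nu)\Big|_{\tau=0}=\frac{\mathrm d}{\mathrm d\tau}S(\omega)\Big|_{\tau=0}+\mu'(0)\,\varepsilon\ln\frac1\varepsilon+O(\varepsilon).$$

*Proof.* Near $(\varepsilon,\tau)=(0,0)$, the $r$ largest eigenvalues of $\omega+\varepsilon\nu$ stay away from $0$ and from the other eigenvalues. By the holomorphic functional calculus, their sum and their contribution $S_1(\varepsilon,\tau)$ to the entropy are real-analytic.

The sum $\lambda(\varepsilon,\tau)$ of the other eigenvalues is then analytic as well. It satisfies $\lambda(0,\tau)=0$, and first-order perturbation theory gives $\partial_\varepsilon\lambda(0,\tau)=\mu(\tau)$. So $\lambda=\varepsilon\tilde\mu$, where $\tilde\mu$ is analytic and $\tilde\mu(0,\tau)=\mu(\tau)$.

For $\varepsilon>0$, the rank condition allows only one of these other eigenvalues to be nonzero. Hence
$$S(\omega+\varepsilon\nu)=S_1(\varepsilon,\tau)-\varepsilon\tilde\mu\ln(\varepsilon\tilde\mu),\qquad S_1(0,\tau)=S(\omega(\tau)).$$
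Differentiating at $\tau=0$ completes the proof. ∎
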